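\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title{Communicating the sum of many sources\\ to many terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study directed acyclic networks with unit capacity edges in which $n$ terminals must each recover the sum of $m$ independent sources. We ask how many edge disjoint paths between every source and every terminal guarantee that this is possible. Multicasting shows that $\min\{m,n\}$ paths are enough, and Ramamoorthy and Langberg proved that two are enough when $m=n=3$. We first extend their theorem to every $m=n\ge2$, showing that $n-1$ paths guarantee a scalar linear solution. Our main result is that $(\sqrt L+\sqrt2)^2$ paths suffice for all $m$ and $n$, where $L=mn/(m+n)$. For $m=n$ this is $n/2+2\sqrt n+2$, asymptotically half of the multicast requirement. The codes are vector linear and can be found efficiently. We also show that $(1/4-o(1))\min\{m,n\}$ paths are necessary for arbitrary codes, and that scalar linear codes need $m$ paths when $m\ge3$ and the number of terminals is unrestricted.
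\end{abstract}

\begin{IEEEkeywords}
network coding, function computation, sum-networks, multicast, connectivity.
\end{IEEEkeywords}

\section{Introduction}

In a sum-network, $m$ sources observe independent symbols from a finite field, and each of $n$ terminals demands their sum. The links are error-free and have unit capacity, and the topology is an arbitrary directed acyclic graph. Following Ramamoorthy and Langberg \cite{RL}, we measure the resources of such a network by its connectivity. We call it \emph{$k$-connected} if
\[
\text{max-flow}(s_i-t_j)\ge k
\]
for every source $s_i$ and every terminal $t_j$. Let $\kappa(m,n)$ be the least $k$ for which every $k$-connected network with $m$ sources and $n$ terminals can deliver the sum at unit rate.

There are two standard ways to deliver the sum. In \emph{forward multicast}, every source is sent to every terminal, and the terminals add. This works when $k\ge m$ \cite{ACLY,LYC,KM}. In \emph{reverse multicast}, one transposes a multicast code for the reversed network \cite{KEHM,RD}. This works when $k\ge n$. Hence $\kappa(m,n)\le\min\{m,n\}$.

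A single path is enough when there are two sources or two terminals \cite{R08}. The main theorem of \cite{RL} is that $\kappa(3,3)=2$, and larger networks are left open there. To our knowledge, $\min\{m,n\}$ has remained the best upper bound for all other $m,n\ge3$. In this work we lower that bound, by a factor approaching two when $m=n$, and we determine the order of growth of $\kappa(m,n)$.

\subsection{Main Contributions}
Throughout, we write
\[
L=\frac{mn}{m+n}.
\]
\begin{itemize}
\item[i)] \emph{A sufficient condition when $m=n$.}\\
For every $n\ge2$, each $(n-1)$-connected network with $n$ sources and $n$ terminals has a scalar linear solution (Theorem~\ref{thm:square}). The case $n=3$ is the main theorem of \cite{RL}.

\item[ii)] \emph{Connectivity that does not suffice.}\\
There are networks of connectivity $(1/4-o(1))\min\{m,n\}$ that no code solves (Theorem~\ref{thm:lower}). Moreover, for every $m\ge3$ there is an $(m-1)$-connected network with $m$ sources and many terminals that no scalar linear code solves (Theorem~\ref{thm:scalar}).

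\item[iii)] \emph{A sufficient condition for all $m$ and $n$.}\\
Our main result (Theorem~\ref{thm:main}) is that the condition
\[
\text{max-flow}(s_i-t_j)\ge\bigl(\sqrt L+\sqrt2\bigr)^2\quad\text{for all }i,j
\]
guarantees a vector linear solution, which can be found efficiently. More generally, every $k$-connected network supports a rate greater than $k/(\sqrt L+\sqrt2)^2$.
\end{itemize}
In particular,
\[
\frac n4-O\bigl(\sqrt{n\log n}\bigr)\le\kappa(n,n)\le\Bigl\lceil\frac n2+2\sqrt n+2\Bigr\rceil .
\]
We have not been able to close the remaining factor of two.

Section~\ref{sec:back} reviews earlier work, and Section~\ref{sec:model} gives the model and two coding lemmas. Section~\ref{sec:square} treats the case $m=n$, and Section~\ref{sec:counter} contains the counter-examples. The main theorem is proved in Sections~\ref{sec:main} and~\ref{sec:loads}. Section~\ref{sec:disc} lists open questions.

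\section{Background and Related Work}
\label{sec:back}

Ramamoorthy \cite{R08} settled the solvability of networks with two sources or two terminals. Ramamoorthy and Langberg \cite{RL} showed that for three sources and three terminals one path per pair is not enough, while two are. Their proof labels each node by the numbers of sources and terminals connected to it, and argues by cases. Shenvi and Dey \cite{SD} characterized the solvable networks of this size, and Song et al.\ \cite{SYCF} characterized the solvable members of a class of three-source networks with more terminals. Rai and Dey \cite{RD} proved that linear solvability is preserved under reversal, and that sum-networks are in general as hard as multiple unicast networks.

The work closest to our main theorem is that of Rai, Dey and Shenvi \cite{RDS}. For $m,n\ge2$, their time-sharing schemes give every $k$-connected network the rate $\max\{k,2\}/\min\{m,n\}$. They conjectured that the bound $k/\min\{m,n\}$ is loose. Theorem~\ref{thm:main} confirms this when $m$ and $n$ are large and comparable, since it guarantees the rate $(1-o(1))\,k\,(1/m+1/n)$.

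On the negative side, Rai and Das \cite{RDas} showed that two paths per pair do not suffice in general. Tripathy and Ramamoorthy \cite{TR14,TR18} built unsolvable networks of arbitrarily high connectivity from graphs and designs. Applied to complete graphs, their construction gives $\kappa(n,n)=\Omega(\sqrt n)$. Our first counter-example uses their layout of bottleneck edges and direct edges. It combines this layout with a fact familiar from communication complexity \cite{KN}: the complement of the identity matrix has large rank, yet its ones are covered efficiently by random rectangles.

Our main scheme also uses two known devices. One is an outer linear code, which commutes with the sum; a parity check code plays this role in \cite{RDS}. The other is Blackwell's potential argument \cite{B}, which we use to balance the loads on the edges.

\section{Network coding model}
\label{sec:model}

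The network is a directed acyclic graph $G=(V,E)$, possibly with parallel edges. The sources $s_1,\dots,s_m$ have no incoming edges, and the terminals $t_1,\dots,t_n$ have no outgoing edges. For $U\subseteq V$, let $\In(U)$ and $\Out(U)$ be the sets of edges entering and leaving $U$, and let $G[U]$ be the subgraph induced by $U$. For a function $f$ and a set $A$ we write $f(A)=\sum_{a\in A}f(a)$.

Fix a finite field $\F$. In a code of message length $r$, source $s_i$ observes $X_i\in\F^r$. Each edge $e$ carries $\ell(e)$ symbols of $\F$, computed from whatever its tail observes or receives. Every terminal must output $X_1+\dots+X_m$ for all values of the sources. We call $\ell(e)$ the \emph{load} of $e$, and $r/\max_e\ell(e)$ the \emph{rate}. The \emph{capacity} is the supremum of the rates, and $G$ is \emph{solvable} if some code has rate at least one.

A code of rate at least one can be read as a code with one symbol per edge over the degree $r$ extension of $\F$, because addition in that field is coordinatewise. It is therefore a solution in the sense of \cite{RL}. Conversely, a linear code over an extension of $\F$ is a linear code of the same rate over $\F$.

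A code is \emph{scalar} if $r=1$ and all loads are at most one. In a scalar linear code each edge carries $\sum_i\beta_iX_i$ for a \emph{coding vector} $\beta\in\F^m$.

Our first lemma is a variant of the multicast theorem, in which a receiver decodes only the messages held in a region around it. The proof is the determinant argument of \cite{KM}.

\begin{lemma}
\label{lem:multicast}
In a directed acyclic graph $(V,E)$, let each edge $e$ carry $c(e)$ symbols, and let each node $v$ hold $d(v)$ message symbols. Let $u_j\in W_j\subseteq V$ for $j=1,\dots,J$. Suppose that
\begin{equation}
\label{eq:region}
c(\In(W))+d(W)\ \ge\ c(\In(W_j))+d(W_j)
\end{equation}
whenever $u_j\in W\subseteq W_j$. If $|\F|\ge 2J|V|(c(E)+d(V))$, then with probability at least $1/2$ a random linear code lets every $u_j$ recover all message symbols held in $W_j$.
\end{lemma}

\begin{IEEEproof}
Replace each edge $e$ by $c(e)$ unit links, and treat the local coding coefficients as indeterminates. Fix $j$. The \emph{inputs} of $W_j$ are the message symbols held in $W_j$ and the symbols on the links entering $W_j$. Each input is located at the node that holds or receives it. What $u_j$ sees is a linear function of these inputs, with coefficients that are polynomials of degree at most $|V|$.

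Let $u_j\in W\subseteq W_j$, and let $z$ be the number of links from $V\setminus W_j$ to $W$. The number of inputs located in $W_j\setminus W$ is
\[
d(W_j)-d(W)+c(\In(W_j))-z,
\]
and the number of links from $W_j\setminus W$ to $W$ is $c(\In(W))-z$. By \eqref{eq:region}, the second number is at least the first. By Menger's theorem, all inputs can therefore be routed to $u_j$ on link disjoint paths inside $W_j$.

So the map from the inputs to what $u_j$ sees is injective for one choice of the coefficients. Hence one of its maximal minors is a nonzero polynomial, of degree at most $|V|(c(E)+d(V))$. Apply the Schwartz--Zippel lemma to the product of these $J$ minors.
\end{IEEEproof}

When $W_j=V$, condition \eqref{eq:region} is the usual cut condition $c(\In(W))\ge d(V\setminus W)$ for multicast. Success can be checked by Gaussian elimination, so a code can be found in expected polynomial time. This is what we mean by ``efficiently.''

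The second lemma is the reversibility principle of \cite{KEHM,RD}. The \emph{reversed network} is obtained by reversing every edge.

\begin{lemma}
\label{lem:transpose}
Suppose that a linear code on the reversed network, with inputs and outputs at arbitrary nodes, has transfer matrix $M$. Then there is a linear code on the original network, with the same loads and with inputs and outputs exchanged, whose transfer matrix is $M^{\mathsf T}$.
\end{lemma}

\begin{IEEEproof}
Keep the same local coefficient for each pair of consecutive links, counting inputs and outputs as links. An entry of the transfer matrix is a sum, over paths, of products of these coefficients. It does not change when the paths are reversed.
\end{IEEEproof}

We use Lemma~\ref{lem:transpose} mainly in the following form. Suppose that in the reversed network each $s_i$ recovers the symbols held in a set $U_i$. Then in the original network each $s_i$ may supply any blocks $Z_{i,v}\in\F^{d(v)}$, $v\in U_i$, and every node $v$ obtains
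\begin{equation}
\label{eq:collect}
\sum_{i:\,v\in U_i}Z_{i,v}.
\end{equation}
The lemma also shows that a sum-network and its reverse have linear codes of the same rates.

\section{Networks with $n$ sources and $n$ terminals}
\label{sec:square}

We begin by extending the theorem of \cite{RL} to networks of every size. As there, we distinguish cases according to the sources and terminals connected to a node. Here two cases are enough.

\begin{theorem}
\label{thm:square}
Let $n\ge2$, and let $G$ be an $(n-1)$-connected network with $n$ sources and $n$ terminals. Over every sufficiently large field, $G$ has a scalar linear solution, and one can be found efficiently.
\end{theorem}

\begin{IEEEproof}
Delete the nodes that reach no terminal. Call a node \emph{full} if it is reachable from every source. All terminals are full, and no source is.

\emph{Case 1: some full node $v$ reaches at least two terminals.}
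Let $D$ consist of $v$ and all nodes downstream of $v$. Let $T'$ be the set of terminals outside $D$, so that $|T'|\le n-2$. Set aside all edges whose tails lie in $D$. No path to a terminal in $T'$ uses such an edge. Since $G$ is acyclic, no path to $v$ does either.

Reverse the remaining network, and place one message symbol at each node of $T'\cup\{v\}$. There are at most $n-1$ symbols. A cut separating a node of $T'$ from a source has at least $n-1$ edges, and a cut separating $v$ from a source has at least one. By Lemma~\ref{lem:multicast}, every source can recover all the symbols.

By \eqref{eq:collect}, every node of $T'\cup\{v\}$ can then obtain $\sum_iX_i$ in $G$. Finally, $v$ forwards the sum to the other terminals on the edges that were set aside.

\emph{Case 2: every full node reaches exactly one terminal.}
Let $F_j$ be the set of full nodes that reach $t_j$. The sets $F_j$ are disjoint, and no edge leaves any of them. Contract each $F_j$ to one node $t_j^*$. The resulting network $G^*$ is acyclic and $(n-1)$-connected, and the tail of each of its edges is not full.

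We check that all sources can be multicast to every $t_j^*$. A cut separating between one and $n-1$ sources from $t_j^*$ has at least $n-1$ edges, as required. Now take a cut separating all $n$ sources from $t_j^*$, and an edge $e$ in it. Some source does not reach the tail of $e$. Its $n-1$ paths to $t_j^*$ cross the cut without using $e$, so the cut has at least $n$ edges.

Lemma~\ref{lem:multicast} thus gives a scalar code in which $\sum_iX_i$ is a linear combination of the symbols entering $F_j$, for each $j$. To evaluate this combination in $G$, choose one outgoing edge at each node of $F_j\setminus\{t_j\}$. These edges form a tree directed into $t_j$, and the terms can be added along it.
\end{IEEEproof}

\section{Insufficiency of lower connectivity}
\label{sec:counter}

\subsection{Arbitrary codes}

\begin{theorem}
\label{thm:lower}
Let $N=\min\{m,n\}\ge2$, and let $b$ be a positive integer. There is a network with $m$ sources and $n$ terminals whose connectivity exceeds $b/4-\sqrt{b\ln N}$, and whose capacity over every finite field is at most $b/(N-1)$.
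\end{theorem}

\begin{IEEEproof}
Choose subsets $A_1,\dots,A_b$ of $\{1,\dots,N\}$ independently and uniformly. For $i\ne j$, the number of indices $a$ with $i\in A_a$ and $j\notin A_a$ is binomial with parameters $b$ and $1/4$. By Hoeffding's inequality, it is at most $b/4-\sqrt{b\ln N}$ with probability at most $N^{-2}$. There are fewer than $N^2$ ordered pairs, so we can fix the sets so that this happens for none of them.

The network has $b$ bottleneck edges $(u_a\to v_a)$. Join $s_i$ to $u_a$ when $i\in A_a$, and join $v_a$ to $t_j$ when $j\le N$ and $j\notin A_a$. Add $b$ parallel edges from $s_i$ to $t_j$ whenever $i=j$ or $\max\{i,j\}>N$. This network has the stated connectivity.

Consider any code of message length $r$ with all loads at most $\ell$. Fix the sources $X_i$ with $i>N$ to zero. Suppose that two values $x,x'$ of $(X_1,\dots,X_N)$ produce the same symbols on all bottleneck edges.

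Fix $j\le N$. The bottleneck edges that reach $t_j$ do not depend on $X_j$. So if we replace both $x_j$ and $x_j'$ by zero, then $t_j$ receives the same symbols in the two situations. Since it decodes correctly,
\[
\sum_{i\ne j}x_i=\sum_{i\ne j}x_i'\qquad(1\le j\le N).
\]
It follows that $x_j-x_j'$ does not depend on $j$. Thus the symbols on the bottleneck edges determine $x$ among the values with $x_1=0$. This gives $(N-1)r\le b\ell$.
\end{IEEEproof}

For $N\ge3$, the choice $b=N-2$ gives an unsolvable network.

\subsection{Scalar linear codes}

The next theorem shows that Theorem~\ref{thm:square} fails when the number of terminals is unrestricted. This happens already for three sources and two paths per pair.

\begin{theorem}
\label{thm:scalar}
For every $m\ge3$ there is an $(m-1)$-connected network with $m$ sources that has no scalar linear solution over any field.
\end{theorem}

\begin{IEEEproof}
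Put $k=m-1$. A \emph{relay} is an edge between two new nodes. We say that $y$ \emph{feeds} $x$ if an edge joins the source $y$, or the head of the relay $y$, to the terminal $x$, or to the tail of the relay $x$. There are three layers of relays.
\begin{itemize}
\item For each $i$, a set $A_i$ of $5k$ relays, each fed by all sources except $s_i$.
\item For each pair $a\in A_i$, $a'\in A_j$ with $i\ne j$, a relay fed by $a$ and $a'$.
\item For each second layer relay $b$ and each first layer relay $a$, a relay $g(b,a)$ fed by $b$ and $a$.
\end{itemize}
The relays of the last two layers are reachable from all sources, and we call them \emph{full}. The \emph{base} of a full relay is the set of first layer relays upstream of it. It has at most three elements.

We add all terminals of the following three types.
\begin{itemize}
\item[(a)] A terminal fed by $k$ relays of some $A_i$, with $k$ parallel edges from $s_i$.
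\item[(b)] A terminal fed by $k$ full relays with pairwise disjoint bases.
\item[(c)] A terminal fed by a second layer relay $b$ and by the relays $g(b,a)$, $a\in Z_i\cup Z_j$. Here $i\ne j$, and $Z_i\subseteq A_i$ and $Z_j\subseteq A_j$ are sets of size $k-1$ that avoid the base of $b$.
\end{itemize}
Terminals of types (a) and (b) have $k$ edge disjoint paths from each source, one through each feeding relay or parallel edge. In type (c), each source has one path through $b$, and $k-1$ further paths through $Z_i$ or through $Z_j$. So the network is $k$-connected.

Suppose that there is a scalar linear solution, and let $\beta(x)$ be the coding vector of relay $x$. Let $\one$ be the all-ones vector, and let $\mathbf e_i$ be the $i$th unit vector. The terminals of type (a) show that
\begin{equation}
\label{eq:typea}
\text{the vectors of any $k$ relays of $A_i$ span }\one-\mathbf e_i .
\end{equation}

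Take a maximal family of full relays whose bases are disjoint and whose vectors, together with $\one$, are linearly independent. By the terminals of type (b), it has at most $k-1$ members. Let $H$ be the span of their vectors and $\one$. Then $\dim H\le m-1$.

Discard the at most $3(k-1)$ relays in the bases of this family, and all relays downstream of them. By maximality, the vector of every remaining full relay lies in $H$.

Since $H$ is a proper subspace containing $\one$, there are $i\ne j$ with $\mathbf e_i,\mathbf e_j\notin H$. By \eqref{eq:typea}, fewer than $k$ relays of $A_i$ have vectors in $H$. So at least $5k-4(k-1)=k+4$ remaining relays of $A_i$ have vectors outside $H$. The same holds for $A_j$.

Let $b$ be any remaining second layer relay. Choose $Z_i$ and $Z_j$ as in (c), consisting of remaining relays with vectors outside $H$. For $a\in Z_i\cup Z_j$, the vector of $g(b,a)$ lies in $H$ and is a combination of $\beta(b)\in H$ and $\beta(a)\notin H$. It is therefore a multiple of $\beta(b)$. The corresponding terminal sees only multiples of $\beta(b)$, so $\beta(b)$ is a nonzero multiple of $\one$.

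In particular, for all remaining $a\in A_1$ and $a'\in A_2$ we can write
\[
\one=\lambda\beta(a)+\lambda'\beta(a').
\]
Both terms are nonzero, because each of $\beta(a)$ and $\beta(a')$ has a zero coordinate. Fix $a'$. Then every such $\beta(a)$ lies in the plane $\spn(\one,\beta(a'))$, and on the line in that plane where the first coordinate vanishes. By \eqref{eq:typea}, this line is spanned by $\one-\mathbf e_1$. Symmetrically, $\beta(a')$ is a multiple of $\one-\mathbf e_2$.

Hence $\one=\mu(\one-\mathbf e_1)+\mu'(\one-\mathbf e_2)$ for some scalars $\mu,\mu'$. The first two coordinates give $\mu=\mu'=1$. The third then gives $1=2$, which is false in every field.
\end{IEEEproof}

\section{Case of $m$ sources and $n$ terminals}
\label{sec:main}

We now show that vector codes can save far more than one path when the numbers of sources and terminals are comparable. Recall that $L=mn/(m+n)$.

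\begin{theorem}
\label{thm:main}
Let $G$ be a $k$-connected network with $m$ sources and $n$ terminals, and let $\F$ be any finite field. For an integer $h$ with $1\le h\le k$, put
\begin{equation}
\label{eq:theta}
\theta=\frac2h+\frac{L}{k+1-h}.
\end{equation}
Then linear codes over $\F$ achieve every rate below $1/\theta$. If $\theta<1$, then $G$ has a linear solution over $\F$, and one can be found efficiently.

In particular, the capacity of $G$ exceeds $k/(\sqrt L+\sqrt2)^2$, and $G$ is solvable whenever $k\ge(\sqrt L+\sqrt2)^2$.
\end{theorem}

Together with Theorem~\ref{thm:lower} and the multicast bound, this gives the following.

\begin{corollary}
Let $N=\min\{m,n\}\ge3$. Then
\begin{align*}
\kappa(m,n)&>\frac{N-2}{4}-\sqrt{(N-2)\ln N},\\
\kappa(m,n)&\le\min\Bigl\{N,\ \bigl\lceil(\sqrt L+\sqrt2)^2\bigr\rceil\Bigr\}.
\end{align*}
\end{corollary}

\begin{remark}
For $m=n$ the sufficient connectivity is $n/2+2\sqrt n+2$. For $n=Cm$ with $C\ge1$ fixed, it is $(C/(C+1)+o(1))\,m$. For large $m$, fewer than $m$ paths suffice whenever $n=o(m^{3/2})$.
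\end{remark}

The idea of the proof is as follows. Forward multicast is expensive on edges reached by many sources. Reverse multicast is expensive on edges that reach many terminals. An edge that is bad for both methods is a good place to compute a partial sum, since it can gather many sources and serve many terminals. The two multicasts then only have to supply what the partial sums miss.

The proof has three steps. In the first, we fix weights on the edges and assign a region of the graph to each source and each terminal. In the second, we use these regions to build a code that computes partial sums where the weight lies. In the third, carried out in Section~\ref{sec:loads}, we bound the weighted average load of this code. We then combine the codes for several choices of weights, so that every edge has small load.

By Lemma~\ref{lem:transpose} we may assume that $m\le n$. Put $k'=k+1-h$, and let $r$ be a positive multiple of $m+n$. We work over an extension of $\F$ whose size is at least a suitable polynomial in $r$, $|V|$ and $|E|$, and we denote it by $\F$ as well. The first two steps and the load estimate prove the following lemma.

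\begin{lemma}
\label{lem:weighted}
For every probability distribution $w$ on $E$, there is a linear code of message length $r$ that delivers the sum to all terminals, such that $\ell(e)\le3|V|r$ for all $e$ and
\[
\sum_{e\in E}w(e)\ell(e)\le\theta r+3|V|^2 .
\]
\end{lemma}

\subsection{Graph decomposition}

For a node $v$, let $\omega(v)$ be the total weight of the edges with head $v$. Choose nonnegative integers $d(v)$ such that
\[
d(V)=r\quad\text{and}\quad d(v)\ge r\omega(v)-1\ \text{ for all }v.
\]
Node $v$ will be responsible for $d(v)$ symbols of a partial sum. An edge of $G[U]$ has its head in $U$. Hence, for every $U\subseteq V$,
\begin{equation}
\label{eq:weight}
\sum_{e\in G[U]}w(e)\le\omega(U)\le\frac{d(U)+|V|}{r}.
\end{equation}

Put $c=\lceil r/h\rceil$. The regions are defined as follows.
\begin{itemize}
\item The region $U_i$ of source $s_i$ minimizes $c\,|\Out(U)|+d(U)$ over all sets $U$ containing $s_i$.
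\item The region $W_j$ of terminal $t_j$ minimizes $c\,|\In(W)|+d(W)$ over all sets $W$ containing $t_j$.
\end{itemize}
In both cases we choose $V$ whenever it is a minimizer. Each region is found by one minimum cut computation. For $W_j$, add a node joined to every $v$ by an edge of capacity $d(v)$, give the edges of $G$ capacity $c$, and separate the new node from $t_j$. For $U_i$, do the same in the reversed network.

The choice of the regions has two consequences. First, they satisfy \eqref{eq:region} with capacity $c$ on every edge: the $W_j$ in $G$, and the $U_i$ in the reversed network. Second, they retain most of the connectivity.

\begin{claim}
\label{claim:paths}
For all $i$ and $j$, each of $G[U_i]$ and $G[W_j]$ contains $k'$ edge disjoint paths from $s_i$ to $t_j$.
\end{claim}

\begin{IEEEproof}
This is clear for a region equal to $V$. If $U_i\ne V$, then $V$ is not a minimizer, and so
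\[
c\,|\Out(U_i)|<d(V)=r\le ch .
\]
Thus at most $h-1$ edges leave $U_i$. Of the $k$ edge disjoint paths from $s_i$ to $t_j$, at least $k-(h-1)$ use none of these edges. Such paths start in $U_i$ and stay there. The argument for $W_j$ is symmetric.
\end{IEEEproof}

\subsection{Encoding}
\label{sec:encoding}

Write
\[
p_i=\frac{d(U_i)}r,\quad q_j=\frac{d(W_j)}r,\quad
\sigma=\frac{2n}{m+n},\quad\tau=\frac{2m}{m+n}.
\]
Then $\sigma+\tau=2$ and $\tau\le1\le\sigma$, and both $\sigma r$ and $\tau r$ are integers.

All sources use the same Reed--Solomon code of dimension $r$ and length $\sigma r$. Let $C_i$ be the codeword of $X_i$. By linearity, $C=\sum_iC_i$ is the codeword of $\sum_iX_i$. A terminal can therefore decode once it knows $C$ in any $r$ positions.

Partition the positions into a set $P_0$ of size $(\sigma-1)r=(1-\tau)r$ and sets $P_v$ of size $d(v)$, one for each $v\in V$. We write $C[P]$ for the restriction of $C$ to a set $P$ of positions. The code consists of four parts, which occupy separate symbols on each edge.

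\subsubsection{Collecting partial sums}
Apply Lemma~\ref{lem:multicast} to the reversed network, with capacity $c$ on every edge and with the pairs $(s_i,U_i)$. Then transpose the code, and take $Z_{i,v}=C_i[P_v]$ in \eqref{eq:collect}. Every node $v$ obtains
\[
Y_v=\sum_{i:\,v\in U_i}C_i[P_v].
\]
This part has load $c$ on every edge.

\subsubsection{Distributing partial sums}
Apply Lemma~\ref{lem:multicast} to $G$, with capacity $c$ on every edge and with the pairs $(t_j,W_j)$. Node $v$ uses $Y_v$ as its $d(v)$ message symbols. Terminal $t_j$ obtains $Y_v$ for every $v\in W_j$. This part also has load $c$ on every edge.

There is no circularity here. In topological order, each node first forms $Y_v$ from its symbols of the first part, and then computes its outgoing symbols of the second part.

\subsubsection{Forward multicast}
Each source $s_i$ multicasts $C_i[P_0]$, and $C_i[P_v]$ for every $v\notin U_i$, to all terminals. The number of symbols is
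\[
D_i=(\sigma-1)r+(1-p_i)r=(\sigma-p_i)\,r .
\]
By Claim~\ref{claim:paths} and Lemma~\ref{lem:multicast}, this can be done with load $\lceil D_i/k'\rceil$ on the edges of $G[U_i]$ and load zero elsewhere. A separate code is used for each source.

\subsubsection{Reverse multicast}
For each terminal $t_j$, put
\[
D_j'=\max\{\tau-q_j,\,0\}\,r .
\]
Since $D_j'\le(1-q_j)r$, we can choose a set $Q_j$ of $D_j'$ positions in $\bigcup_{v\notin W_j}P_v$.

By Claim~\ref{claim:paths} and Lemma~\ref{lem:multicast}, in the reverse of $G[W_j]$ the node $t_j$ can multicast $D_j'$ symbols to all sources with load $\lceil D_j'/k'\rceil$. The transposed code delivers $\sum_iC_i[Q_j]=C[Q_j]$ to $t_j$. It uses no edge outside $G[W_j]$. A separate code is used for each terminal.

\begin{claim}
\label{claim:decode}
Every terminal can recover $\sum_iX_i$.
\end{claim}

\begin{IEEEproof}
Terminal $t_j$ obtains $C[P_0]$ by adding the blocks $C_i[P_0]$ from the third part. For $v\in W_j$, the second and third parts give it
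\[
C[P_v]=Y_v+\sum_{i:\,v\notin U_i}C_i[P_v].
\]
The fourth part gives it $C[Q_j]$. These sets of positions are disjoint, and their total size is
\[
(1-\tau)r+q_jr+\max\{\tau-q_j,0\}\,r\ \ge\ r .
\]
So $t_j$ knows enough positions of $C$ to decode.
\end{IEEEproof}

\section{Analysis of the loads}
\label{sec:loads}

\subsection{The weighted load}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:weighted}]
We use the code of Section~\ref{sec:encoding}, which is correct by Claim~\ref{claim:decode}. Since $c\le r$, $D_i\le2r$ and $D_j'\le r$, every load is at most $(2+2m+n)r\le3|V|r$.

The first two parts contribute $2c\le2r/h+2$ to the weighted load. By \eqref{eq:weight}, the multicast from $s_i$ contributes at most
\[
\Bigl(p_i+\frac{|V|}r\Bigr)\frac{D_i}{k'}+1\ \le\ \frac{p_iD_i}{k'}+2|V|+1 .
\]
In the same way, the reverse multicast for $t_j$ contributes at most $q_jD_j'/k'+|V|+1$.

Now
\[
p_i(\sigma-p_i)\le\frac{\sigma^2}4,\qquad
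q_j\max\{\tau-q_j,0\}\le\frac{\tau^2}4 .
\]
Therefore
\begin{align*}
\sum_ip_iD_i+\sum_jq_jD_j'
&\le\frac{m\sigma^2+n\tau^2}{4}\,r\\
&=\frac{mn^2+nm^2}{(m+n)^2}\,r=Lr .
\end{align*}
The main terms thus add up to at most $(2/h+L/k')r=\theta r$. The other terms add up to
\[
2+m(2|V|+1)+n(|V|+1)\le3|V|^2,
\]
because $2\le m+n\le|V|$ and $n\ge1$.
\end{IEEEproof}

\subsection{Balancing the loads}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $0<\epsilon\le1$, and put
\[
M=3|V|,\quad
r=(m+n)\Bigl\lceil\frac{3|V|^2}{\epsilon}\Bigr\rceil,\quad
T=\Bigl\lceil\frac{|E|M^2}{\epsilon^2}\Bigr\rceil .
\]
We split each source message into $T$ blocks of length $r$. For block $t$ we use a code from Lemma~\ref{lem:weighted}, with weights $w_t$ chosen below. Let $\ell_t$ be its loads, and define
\[
y_t(e)=\frac{\ell_t(e)}r-\theta-\epsilon,\qquad
z_t(e)=\sum_{u\le t}y_u(e),
\]
with $z_0=0$. Lemma~\ref{lem:weighted} and the choice of $r$ give
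\begin{equation}
\label{eq:drift}
\sum_ew_t(e)y_t(e)\le0 .
\end{equation}
Also $|y_t(e)|\le M$, since $\ell_t(e)/r$ and $\theta+\epsilon\le3+L$ both lie in $[0,M]$.

Write $x^+=\max\{x,0\}$. Choose $w_t(e)$ proportional to $z_{t-1}(e)^+$, or uniform if all these numbers vanish. Let $\Phi_t=\sum_e(z_t(e)^+)^2$. For all real $x$ and $y$ we have $((x+y)^+)^2\le(x^++y)^2$. By \eqref{eq:drift},
\begin{align*}
\Phi_t&\le\Phi_{t-1}+2\sum_ez_{t-1}(e)^+y_t(e)+|E|M^2\\
&\le\Phi_{t-1}+|E|M^2 .
\end{align*}
Hence $z_T(e)\le M\sqrt{|E|T}\le\epsilon T$ for every edge $e$.

Running the $T$ codes side by side gives a linear code of message length $rT$ in which every edge has load
\[
\sum_{t=1}^T\ell_t(e)\le(\theta+2\epsilon)\,rT .
\]
As $\epsilon$ is arbitrary, every rate below $1/\theta$ is achieved.

Suppose that $\theta<1$. Taking $\epsilon=(1-\theta)/2$ gives a code of rate at least one. Since $hk'(m+n)\theta$ is an integer, we have $1-\theta\ge1/(k^2(m+n))$, and $k\le|E|$. So $r$, $T$ and the required field size are polynomial in the size of $G$. Each block needs $m+n$ minimum cut computations and $m+n+2$ applications of Lemma~\ref{lem:multicast}. The construction is therefore efficient.

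For the last assertion, put
\[
h_0=\frac{k\sqrt2}{\sqrt L+\sqrt2},\qquad h=\lceil h_0\rceil .
\]
Then $1\le h\le k$ and $k+1-h>k-h_0$. Consequently
\[
\theta<\frac2{h_0}+\frac L{k-h_0}=\frac{(\sqrt L+\sqrt2)^2}{k},
\]
which completes the proof.
\end{IEEEproof}

\section{Discussion and Future Work}
\label{sec:disc}

We have shown that the saving of one path found in \cite{RL} holds for all networks with equally many sources and terminals. With vector codes, about $mn/(m+n)$ paths suffice in every network. A constant fraction of $\min\{m,n\}$ is necessary, so $\kappa(m,n)=\Theta(\min\{m,n\})$. The following questions remain.

\begin{itemize}
\item The leading constant is not determined. Our upper and lower bounds differ asymptotically by a factor of two when $m=n$, and by at most four in general. Is $\kappa(m,n)=(1+o(1))\,mn/(m+n)$ as $m$ and $n$ grow?

\item The term of order $\sqrt L$ in Theorem~\ref{thm:main} comes from balancing the cost of the partial sums against the paths lost at the boundaries of the regions. We do not know whether it is needed. For example, do $\lceil(n+1)/2\rceil$ paths always suffice when $m=n$? For $n=3$ this is the theorem of \cite{RL}.

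\item For scalar linear codes and $m=n$, our best sufficient condition is $n-1$ paths. It would be interesting to know whether such codes can also save a constant fraction of the paths.

\item Theorem~\ref{thm:scalar} applies only to scalar linear codes. It leaves open whether vector codes solve every $2$-connected network with three sources and any number of terminals.
\end{itemize}

\end{document}
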